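\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\tN}{\widetilde N}

\title[The A-ideal and the colored Jones polynomials]{On the determination of the colored Jones polynomials by the noncommutative A-ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\section{Introduction}

The A-polynomial of Cooper, Culler, Gillet, Long and Shalen \cite{CCGLS} describes how the $SL(2,\CC)$-characters of a knot group restrict to the boundary torus. Frohman, Gelca and Lofaro \cite{FGL} deformed it to a left ideal $\cA_t(K)$ of polynomials in two noncommuting variables $l$ and $m$, the noncommutative A-ideal. Every element of this ideal gives a linear recursion, called an orthogonality relation, for the colored Kauffman brackets $\kappa_n(K)$. That the ideal is never zero was established only recently \cite{BD}, \cite{JR}.

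By solving such a recursion, Gelca \cite{G} showed that $\cA_t(K)$ and finitely many initial brackets $\kappa_1,\dots,\kappa_{\nu(K)}$ determine all the others. He also showed that no initial values are needed when the ideal contains a suitable element of degree $2$ in $l$, as it does for the unknot and the trefoil. Gelca and Sain reached the same conclusion for the $(2,2p+1)$-torus knots \cite{GS1} and the figure-eight knot \cite{GS2} by explicit computation. They conjectured in \cite{GS2} that the A-ideal of every knot determines its colored Kauffman brackets. We know of no other case in the literature. For the ideal of all recursions, which contains $\cA_t(K)$, Garoufalidis and L\^e \cite{GL} bounded the number of initial values by an exponential function of the crossing number.

We show that, for every knot, $r(K)-1$ brackets suffice, where $r(K)$ is the least multiplicity of the abelian factor $l+1$ in the specialization at $t=-1$ of an element of the ideal (Theorem 1). In particular, one element in which this factor is simple determines all the brackets, whatever its degree. We then prove the conjecture of Gelca and Sain, without computing any ideals, for the following knots.
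\begin{itemize}
\item All knots that satisfy a topological condition on a system of unknotting tunnels, and all their iterated cables (Theorems 2 and 3). These include all two-bridge knots, all Montesinos knots with three tangles, and all iterated torus knots.
\item All knots built from the unknot by cablings and connected sums in which the cabling slopes do not cancel (Theorem 4). These include all connected sums of algebraic knots.
\end{itemize}
For the first class the orthogonality relations have a unique normalized solution. This fails for the second class. For the sum of $s$ copies of the $(3,4)$-torus knot, any argument that only solves the recursions needs at least $\lfloor s/2\rfloor$ brackets, whereas Theorem 1 needs none.

We do not prove the conjecture for all knots. Theorem 1 by itself cannot do so, because the recursion computed in \cite{LLS} shows that $r(K)\geq 2$ for a Whitehead double of the trefoil.

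\section{The action of $K_t({\mathbb T}^2\times I)$ on the skein module of a knot complement}

Put $R=\CC[t,t^{-1}]$ and $k=\CC(t)$. For a compact oriented $3$-manifold $X$, let $K_t(X)$ be its Kauffman bracket skein module over $R$, let $K_\zeta(X)$ be the specialization at $t=\zeta$, and let $N(X)=k\otimes_RK_t(X)$.

Let $\cT$ be the $k$-algebra generated by $l^{\pm1},m^{\pm1}$ with $lm=t^2ml$, and let $\sigma$ be the automorphism inverting $l$ and $m$. By \cite{FG}, the algebra $\cC=N({\mathbb T}^2\times I)$ is the subalgebra fixed by $\sigma$. The simple curve of class $v=p\lambda+q\mu$ corresponds to $e_v+e_{-v}$, where $e_v=t^{-pq}l^pm^q$. Since $e_ve_w=t^{v\cdot w}e_{v+w}$, this description holds in any oriented basis $(\lambda,\mu)$. The curves $\lambda=l+l^{-1}$ and $\mu=m+m^{-1}$ generate $\cC$ over $k$.

As in \cite{BS}, we replace a $\cC$-module $Y$ by the $\cT$-module $\widetilde Y=\cT\otimes_\cC Y$. It carries the involution $\sigma\otimes1$, whose fixed part is $Y$. A $\cT$-module with an involution compatible with $\sigma$ and without nonzero fixed vectors is zero. Indeed, the involution is then $-1$, so $m=m^{-1}$ on the module, and $l=lm^2=t^4m^2l=t^4l$. In particular $Y\mapsto\widetilde Y$ preserves injections.

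Let $K$ be a knot in $S^3$ with exterior $M$, longitude $\lambda$ and meridian $\mu$. The peripheral ideal $I_t(K)\subset K_t({\mathbb T}^2\times I)$ is the annihilator of the empty link $\emptyset\in K_t(M)$. The ideal $\cA_t(K)$ consists of the polynomials in $l,m$ that lie in the left ideal generated by $I_t(K)$ in the ring of Laurent polynomials in $l,m$ over $R$. By the previous paragraph, the annihilator of $\emptyset\in\tN(M)$ is $\cT I_t(K)$. Each of its elements falls in $\cA_t(K)$ after left multiplication by a nonzero monomial.

The algebra $\cT$ acts on sequences $f:\ZZ\to k$ by
\[
(lf)(n)=-f(n+1),\qquad (mf)(n)=-t^{2n}f(n),
\]
and $\cC$ commutes with the reflection $n\mapsto-n$. Let $V$ be the solid torus around $K$, let $\alpha$ be its zero-framed core, and let $S_n$ be the Chebyshev polynomials, with $S_0=1$, $S_1=x$, $S_{n+1}=xS_n-S_{n-1}$. Evaluation on the skeins $(-1)^{n-1}S_{n-1}(\alpha)$ identifies the linear forms on $N(V)$ with the odd sequences. This identification is $\cC$-linear, as one checks on $\lambda$ and $\mu$. The pairing $N(V)\times N(M)\to N(S^3)=k$ therefore gives a $\cC$-linear map
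\[
x\mapsto J_x,\qquad J_x(n)=(-1)^{n-1}\langle S_{n-1}(\alpha),x\rangle .
\]
We write $J_K$ for $J_\emptyset$, so that $J_K(n)=(-1)^{n-1}\kappa_{n-1}(K)$ and $J_K(1)=1$. The orthogonality relations say that $\cA_t(K)$ annihilates $J_K$.

For the unknot, $J_K(n)=[n]=(t^{2n}-t^{-2n})/(t^2-t^{-2})$, and $J$ maps $N(M)=k[\mu]$ bijectively onto the odd sequences that are Laurent polynomials in $t^{2n}$. By the remark on involutions,
\begin{equation}\label{unknot}
\tN(M)\cong k[m^{\pm1}],\qquad l\cdot m^j=-t^{2j}m^j .
\end{equation}

The first lemma is a gluing statement. It rests on the fact that two strands can be pushed off a torus when $t$ is generic (compare \cite{GJV}); we include the argument.

\begin{lemma}
Every $\cC$-linear map $\Phi$ from $N(M)$ to the odd sequences is a scalar multiple of $J$.
\end{lemma}

\proof Consider the skein algebra over $k$ of tangles in ${\mathbb T}^2\times I$ with two endpoints on each boundary torus. Let $E$ be its quotient by the ideal spanned by the tangles that miss some level torus. We claim that $E=0$.

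By the Kauffman relation, the half twist of the two strands equals $t^{\pm1}$ in $E$. Let $a$ and $b$ be the braids, with constant framing, that move the first point along the two generators of the torus. Their commutator is conjugate to a full twist, so $ab=t^{\pm2}ba$. The braid that translates both points along the first generator is central. It is a product of two copies of $a$ and two half twists, so $a^2$ is central. Since $a^2b=t^{\pm4}ba^2$, the claim follows.

Put $\phi(x)=\Phi(x)(1)$. Then $\Phi(x)(n)=(-1)^{n-1}\phi(S_{n-1}(\lambda)x)$, so it suffices to show that $\phi$ factors through $N(S^3)$. Viewing $\Phi(x)$ as a linear form on $N(V)$, we see that $\phi(cx)=0$ whenever $c\in\cC$ vanishes in $N(V)$.

The kernel of $N(M)\to N(S^3)$ is spanned by differences $\gamma-\gamma'$, where $\gamma'$ is obtained from the link $\gamma$ by one slide over a meridian disk \cite{HP}. We may assume that the two links agree outside a collar of $\partial M$ and that each meets the collar in one arc. They then cross a thickened torus adjacent to the collar in the same two vertical strands. Since $E=0$, these strands can be replaced by a combination of tangles missing a level torus. This gives $\gamma-\gamma'=\sum c_ix_i$, where each $c_i\in\cC$ vanishes in $N(V)$. Hence $\phi(\gamma-\gamma')=0$. \qed

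\medskip

Next let $X_1$ and $X_2$ be bounded by tori, and let $X$ be obtained by gluing them along an annulus $A$ that is essential in both tori. Choose oriented bases $(\lambda_1,\mu)$, $(\lambda_2,\mu)$, $(\lambda,\mu)$ of the three boundary tori as follows: $\mu$ is the core of $A$, the curves $\lambda_1$ and $\lambda_2$ cross $A$ along the same arc, and $\lambda$ is their union with that arc deleted. Make
\[
Y=\tN(X_1)\otimes_{k[m^{\pm1}]}\tN(X_2)
\]
into a $\cT$-module by letting $l$ act as $-l\otimes l$.

\begin{lemma}
The $\cT$-module $\tN(X)$ has a filtration with three factors. The middle one is a subquotient of $Y$, and the other two are torsion over $k[m^{\pm1}]$.
\end{lemma}

\proof Let $\cD=k(m)\otimes_{k[m^{\pm1}]}\cT$ be the ring of difference operators with rational coefficients. Since $\sigma$ is semilinear for the Galois extension $k(m)/k(\mu)$, we have $\cD=k(m)\otimes_{k[\mu]}\cC$. Thus the localization of $\tN(X)$ is $\widehat N(X)=k(m)\otimes_{k[\mu]}N(X)$. Define a $k(m)$-linear map
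\[
\Psi:\widehat N(X_1)\otimes_{k(m)}\widehat N(X_2)\to\widehat N(X),\qquad
\Psi(x_1\otimes x_2)=(m-m^{-1})(x_1\cup x_2).
\]
A localization map has torsion kernel and cokernel. So it suffices to show that $\Psi$ is onto and commutes with $l$.

Let $\gamma$ be a link meeting $A$ in $n>0$ points, placed on the core, and let $\tau$ be the twist of these strands through $1/n$ of a turn. We can compute $\mu\gamma$ with either boundary circle of $A$. One of them passes over the $n$ strands and the other passes under them. Resolving the crossings as in \cite{BD} gives, modulo links that meet $A$ fewer times,
\[
\mu\gamma\equiv t^n\tau\gamma+t^{-n}\tau^{-1}\gamma\equiv t^{-n}\tau\gamma+t^n\tau^{-1}\gamma .
\]
Hence $\tau\gamma\equiv\tau^{-1}\gamma$ for all such $\gamma$, and $(\mu^2-(t^n+t^{-n})^2)\gamma\equiv0$. By induction on $n$, the map $\Psi$ is onto.

The same argument applies to the union $Z$ of collars of $\partial X_1$ and $\partial X_2$, where the domain of $\Psi$ is $\cD\otimes_{k(m)}\cD$. So in $Z$ we have $l\Psi(1\otimes1)=\Psi(\omega)$ for some $\omega=\sum c_{ij}(m)\,l^i\otimes l^j$. Consequently
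\[
l\Psi(x_1\otimes x_2)=\Psi\Big(\sum c_{ij}(m)\,l^ix_1\otimes l^jx_2\Big)
\qquad (x_1\in N(X_1),\ x_2\in N(X_2)),
\]
and $\omega$ does not depend on $X_1$ and $X_2$.

To find $\omega$, take the connected sum of two unknots. Under (\ref{unknot}), $\Psi$ is a constant times multiplication of functions. Thus $\sum c_{ij}(l^if_1)(l^jf_2)=l(f_1f_2)=-(lf_1)(lf_2)$ for all $f_1,f_2$ in an infinite dimensional space of Laurent polynomials. A nonzero element of $\cD$ has a finite dimensional kernel in $k(m)$. Applying this in each variable gives $\omega=-l\otimes l$. By semilinearity over $k(m)$, the map $\Psi$ commutes with $l$. \qed

\medskip

Lemma 2 applies directly to connected sums. It also applies when $K$ is the $(p,q)$-cable of a knot $C$, with winding number $q\geq2$. Then $M$ is the union of the exterior $M_C$ and a solid torus $V_0$. The core $\phi$ of the gluing annulus has class $q\lambda_C+p\mu_C$ on $\partial M_C$ and class $\lambda+pq\mu$ on $\partial M$. The two outer factors in the lemma are torsion over $k[(lm^{pq})^{\pm1}]$, and
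\[
Y=\tN(M_C)\otimes_{k[e_\phi^{\pm1}]}\tN(V_0).
\]
By (\ref{unknot}), $\tN(V_0)$ is free of rank $q$ over $k[e_\phi^{\pm1}]$, with a basis of eigenvectors of $e_\delta$, where $\delta$ is the meridian of $V_0$. The classes $\mu_C$ and $\pm\delta$ join to form $q\mu$, so $m^q$ acts as a scalar multiple of $m_C\otimes e_{\pm\delta}$. Hence tensoring with $\tN(V_0)$ is an exact functor that replaces a module by $q$ copies of it, and on each copy
\begin{equation}\label{cable}
m^q\text{ acts as }m_C,\qquad l\text{ acts as }l_C^{\,q},\qquad\text{up to nonzero scalars.}
\end{equation}

The last lemma transfers finiteness from character varieties to skein modules. Let $X$ be connected, with connected boundary $\Sigma$, and let $Q\subset\Sigma$ be a connected subsurface. We say that $X$ is \emph{finite over} $Q$ if $K_t(X)[1/d]$ is finitely generated over $K_t(Q\times I)[1/d]$ for some nonzero $d\in R$. We say that $X$ is \emph{rigid relative to} $Q$ if every action of $\pi_1X$ on a simplicial tree, without inversions, in which $\pi_1Q$ fixes a vertex has a global fixed vertex.

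Roots of unity were used to study generic skein modules in \cite{DKS}, under a finiteness assumption, and in \cite{D}, to obtain lower bounds. Here they serve to prove finite generation.

\begin{lemma}
Let $\beta_1,\dots,\beta_s$ be disjoint simple closed curves on $\Sigma$ whose complement $Q$ is connected. If $X$ is finite over $\Sigma$ and rigid relative to $Q$, then $X$ is finite over $Q$.
\end{lemma}

\proof Assume $s\geq1$. Remove a point from each $\beta_i$, and complete the resulting arcs to an ideal triangulation of the punctured surface. The skein algebra $S$ of this surface maps onto that of $\Sigma$. It has a basis of multicurves $x_a$, where the vector $a$ of intersection numbers with the edges ranges over a finitely generated monoid $\Lambda$. By \cite{AF},
\begin{equation}\label{product}
x_ax_b=t^{e}x_{a+b}+\sum_c r_cx_c
\end{equation}
for some $e\in\ZZ$ and $r_c\in R$, where $c\neq a+b$ and $c\leq a+b$ in each coordinate.

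Define the degree of $a$ to be the sum of its coordinates on the $\beta_i$. The multicurves of degree zero are those lying in $Q$; let $S_0$ be their span. Order $\Lambda$ by degree, then by the sum of all coordinates, then lexicographically. This is a well-ordering compatible with addition, and $x_{a+b}$ is the leading term of (\ref{product}). By Dickson's lemma, every subset of $\Lambda$ is covered by the translates $a+\Lambda$ of finitely many of its elements.

Write $K_t(X)[1/d]$ as the quotient of a free $S[1/d]$-module with basis $y_1,\dots,y_p$ by a submodule $U$. Order the monomials $x_ay_j$ first by $a$ and then by $j$. Call a monomial \emph{standard} if it is not the leading monomial of an element of $U$. By (\ref{product}) and Dickson's lemma, there are finitely many $u_i\in U$ such that each nonstandard monomial leads some $x_bu_i$. Multiply $d$ by the numerators of the leading coefficients of the $u_i$. The standard monomials then form a basis of $K_t(X)[1/d]$ over $R[1/d]$, and every monomial is a combination of standard ones of no greater degree.

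We claim that the standard monomials have bounded degree. Choose an odd $n$ and a primitive $2n$-th root of unity $\zeta$ with $d(\zeta)\neq0$. The same monomials form a basis of $K_\zeta(X)$. By \cite{BW} and \cite{L2}, $K_\zeta(X)$ is a module over $K_{-1}(X)$, in which a link acts by inserting it with each component threaded by the Chebyshev polynomial $T_n$ of the first kind. The threading of $x_b$ has leading term $x_{nb}$, and $\Lambda$ is a finite union of translates of $n\Lambda$. So (\ref{product}) shows that $K_\zeta(X)$ is finitely generated over $K_{-1}(X)$.

The algebra $K_{-1}(X)$ is finitely generated, and modulo nilpotents it is the ring of functions on the character variety \cite{B}, \cite{PS}. Suppose it were not a finite module over $K_{-1}(Q\times I)$. Then restriction of characters to $Q$ would not be proper, so some curve of characters would have an ideal point at which all traces of $\pi_1Q$ are finite. By \cite{CS}, this contradicts rigidity. Hence $K_\zeta(X)$ is finitely generated over the threaded multicurves of $Q$, and so over $S_0$. Neither multiplication by $S_0$ nor reduction to standard monomials raises the degree. This proves the claim.

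Finally, apply Dickson's lemma to the vectors of a given degree. Together with (\ref{product}) and induction on the order, it shows that the monomials of bounded degree span a finitely generated $S_0$-module. \qed

\section{The results}

Given a nonzero $a\in\cT$, multiply it by the power of $t+1$ that makes its value at $t=-1$ finite and nonzero, and call this value $\bar a$. It is a Laurent polynomial in commuting variables, and $\overline{ab}=\bar a\bar b$. Let $r(K)$ be the least multiplicity of $l+1$ in $\bar a$, for $0\neq a\in\cA_t(K)$. Such elements exist by \cite{BD}.

\begin{theorem}
For every knot $K$ there is a set $\cN$ of at most $r(K)-1$ positive integers, depending only on $\cA_t(K)$, with the following property. If $K'$ is a knot with $\cA_t(K)\subseteq\cA_t(K')$ and $\kappa_j(K')=\kappa_j(K)$ for $j\in\cN$, then $\kappa_j(K')=\kappa_j(K)$ for all $j$. In particular, if $r(K)=1$ then the A-ideal determines all colored Kauffman brackets.
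\end{theorem}

\proof We convert the recursion into differential equations, following Garoufalidis \cite{Ga}. Put $t=-e^{h/2}$. By the Melvin--Morton--Rozansky theorem \cite{BG}, $J_K(n)/[n]=\sum_{j\geq0}p_j(n)h^j$, where $p_j$ is an even polynomial of degree at most $j$. Hence
\[
F_K(u,h)=\sinh u\,\sum_{j\geq0}p_j(u/h)h^j
\]
lies in $\CC[[u,h]]$, is odd in $u$, and satisfies $F_K(nh,h)=J_K(n)\sinh h$.

Let $m$ and $l$ act on $\CC[[u,h]]$ as $-e^u$ and $-e^{h\partial_u}$. Under $u=nh$ this becomes the action on sequences. Choose $a\in\cA_t(K)$ realizing $r=r(K)$, and divide it by the largest possible power of $t+1$. A power series that vanishes on infinitely many lines $u=nh$ is zero, so $aF_K=aF_{K'}=0$.

Expand $a=\sum_{i\geq 0}h^iD_i$. Here $D_i$ is a differential operator in $u$ of order at most $i$, and the coefficient of $\partial_u^i$ in $D_i$ is the coefficient of $z^i$ in $\bar a(-e^z,-e^u)$. Thus $D_r\neq0$. The first nonzero $D_i$, which we call $D$, therefore has order at most $r$.

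Let $\cV$ be the $\CC[[h]]$-module of all $F\in\CC[[u,h]]$ that are odd in $u$ and satisfy $aF=0$. The map $F\mapsto F(u,0)$ embeds $\cV/h\cV$ in the kernel of $D$, which has dimension at most $r$. By successive approximation, $\cV$ is generated by at most $r$ elements. So $\cV[1/h]$ has dimension at most $r$ over $\CC((h))$.

Consider on this space the linear forms $\varepsilon_n(F)=F(nh,h)$. Let $\cN$ be the set of $j\geq1$ for which $\varepsilon_{j+1}$ is not a combination of $\varepsilon_1,\dots,\varepsilon_j$. Since $\varepsilon_1(F_K)\neq0$, we have $r\geq1$ and $|\cN|\leq r-1$. The difference $F_K-F_{K'}$ is annihilated by $\varepsilon_1$ and by $\varepsilon_{j+1}$ for $j\in\cN$. Hence it is annihilated by every $\varepsilon_n$. \qed

\medskip

The operator $D$ also bounds the colors in $\cN$. If $j\in\cN$, some $F\in\cV\setminus h\cV$ is divisible by $\prod_{|n|\leq j}(u-nh)$. So $2j+1$ is at most the largest integer root of the indicial polynomial of $D$ at $u=0$.

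The next result needs no assumption on $r(K)$. Call a $\cT$-module \emph{meridionally finite} if each of its cyclic submodules is finitely generated over $k[m^{\pm1}]$. Equivalently, each element is annihilated by some $\sum_{j=c}^da_j(m)l^j$ whose extreme coefficients $a_c$ and $a_d$ are nonzero monomials. Such operators are closed under products, so the property passes to extensions as well as to subquotients and sums.

If $N(M)$ is finitely generated over $k[\mu]$, then $\tN(M)$ is meridionally finite. Indeed, each $x\in N(M)$ then satisfies a relation $\lambda^dx=\sum_{j<d}c_j(\mu)\lambda^jx$.

\begin{theorem}
Suppose that $\tN(M)$ is meridionally finite. Then every odd sequence $f:\ZZ\to k$ annihilated by $\cA_t(K)$ equals $f(1)J_K$. In particular, $\cA_t(K)\subseteq\cA_t(K')$ implies $\kappa_n(K')=\kappa_n(K)$ for all $n$.
\end{theorem}

\proof Write $\tN=\tN(M)$ and $P=\cT\emptyset\subset\tN$. If $m$ had an eigenvector $z$ in $\tN/P$, the vectors $l^nz$ would give infinitely many eigenvalues of $m$ in the finitely generated $k[m^{\pm1}]$-module $\cT z$, which is impossible. So $m+1$ is injective on $\tN/P$, that is,
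\[
P\cap(m+1)\tN=(m+1)P .
\]

The annihilator of $\emptyset$ kills $f$, so $\phi(a\emptyset)=(af)(0)$ defines a linear form on $P$. It vanishes on $(m+1)P$. By the displayed equality, it extends to a linear form $\phi$ on $\tN$ that vanishes on $(m+1)\tN$. Put
\[
\Phi(y)(n)=\phi((-l)^ny).
\]
Then $\Phi$ commutes with $l$. It also commutes with $m$, because $l^nm=t^{2n}ml^n$ and $\phi(my)=-\phi(y)$. Moreover $\Phi(\emptyset)=f$.

Restrict $\Phi$ to $N(M)$ and take odd parts. The result is a $\cC$-linear map to the odd sequences that sends $\emptyset$ to $f$. By Lemma 1, $f$ is a multiple of $J_K$. \qed

\medskip

L\^e \cite{L1} proved that $K_t(M)$ is finitely generated over $R[\mu]$ for two-bridge knots, so Theorem 2 applies to them. We now give a general criterion.

A connected, two-sided, properly embedded surface is \emph{essential} if it is incompressible and is neither a sphere nor parallel into the boundary. If an irreducible manifold is not rigid relative to $Q$, it contains an essential surface disjoint from $Q$; see \cite{CS} and \cite[\S1.3]{CGLS}. A \emph{tunnel system} for $K$ is a family of disjoint properly embedded arcs in $M$ whose exterior $H$ in $M$ is a handlebody.

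\begin{theorem}
Suppose that $K$ has a tunnel system such that $H$ contains no essential surface whose boundary consists of meridians of the tunnels. Then the hypothesis of Theorem 2 holds for $K$ and for all its iterated cables. For each of these knots the A-ideal determines all colored Kauffman brackets.
\end{theorem}

\proof We first treat $K$ itself. By (\ref{unknot}) we may assume that it is nontrivial. Let $Q$ be the complement in $\partial H$ of one meridian of each tunnel. The handlebody $H$ is finite over $\partial H$, since its skein module is generated by $\emptyset$. It is rigid relative to $Q$ by hypothesis. By Lemma 3 it is finite over $Q$. Now $K_t(H)\to K_t(M)$ is onto and $Q$ retracts into $\partial M$, so $M$ is finite over $\partial M$.

Since $\pi_1M$ is a quotient of $\pi_1H$, the manifold $M$ is rigid relative to $\partial M$. Thus it contains no closed essential surface. By \cite[Theorem 2.0.3]{CGLS}, a knot exterior in $S^3$ with no closed essential surface has no essential surface with meridional boundary. So $M$ is rigid relative to the annulus $\partial M\setminus\mu$. A second application of Lemma 3 shows that $N(M)$ is finitely generated over $k[\mu]$.

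It remains to show that meridional finiteness passes from a knot to its $(p,q)$-cable. By (\ref{cable}), the module $Y$ of Lemma 2 is meridionally finite. So are the two outer factors, because the extreme coefficients of a nonzero polynomial in $lm^{pq}$ are monomials in $m$. \qed

\medskip

The proof shows that the conjecture holds for every knot whose exterior has no closed essential surface and is finite over its boundary. We have not been able to remove the second condition.

Finally, suppose that $K$ is built from the unknot by cablings and connected sums. Attach to the construction a finite set of integers. It is empty for the unknot, and if $C_{p,q}$ denotes the $(p,q)$-cable of $C$, then
\begin{align*}
\cE(C_{p,q})&=\{pq\}\cup q^2\cE(C),\\
\cE(K_1\#K_2)&=\cE(K_1)\cup\cE(K_2)\cup\big(\cE(K_1)+\cE(K_2)\big).
\end{align*}

\begin{theorem}
If $0\notin\cE(K)$, for instance if all the cablings have the same sign, then $r(K)=1$. Hence the A-ideal of $K$ determines all its colored Kauffman brackets.
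\end{theorem}

\proof Say that a $\cT$-module has slope $b/a\in{\mathbb Q}\cup\{\infty\}$ if each of its elements is annihilated by a nonzero polynomial in $l^am^b$ with coefficients in $k$. We claim that $\tN(M)$ has a finite filtration in which one factor has slope $0$ and rank at most one over $k[m^{\pm1}]$, and every other factor has a slope in $\cE(K)\cup\{\infty\}$.

This holds for the unknot by (\ref{unknot}). Such filtrations pass to subquotients, and the outer factors in Lemma 2 have slope $pq$ for a cable and $\infty$ for a sum. So for the inductive step we need only filter $Y$. For a cable, (\ref{cable}) shows that tensoring with $\tN(V_0)$ preserves ranks and multiplies slopes by $q^2$.

For a sum, $Y$ is filtered by quotients of the tensor products of the factors. Ranks multiply, and a product with a factor of slope $\infty$ has slope $\infty$. Finite slopes add. Indeed, suppose that $y$ and $y'$ are annihilated by polynomials in $e=l^am^b$ and $e'=l^am^{b'}$. Then the vectors $e^iy\otimes e'^jy'$ span a finite dimensional space, which is stable under $l^am^{b+b'}=\pm e\otimes e'$. This proves the claim.

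Now push $\emptyset$ down the filtration one step at a time. At the distinguished factor this can be done with a nonzero operator $c_1(m)l+c_0(m)$. At every other factor it can be done with a nonzero polynomial in some $l^am^b$ with $b\neq0$, and the specialization of such a polynomial is not divisible by $l+1$. The product of these operators annihilates $\emptyset$, and $l+1$ divides its specialization at most once. So $r(K)=1$, and Theorem 1 applies. \qed

\section{Examples}

\subsection{Montesinos knots}

Let $K$ be a Montesinos knot formed from three rational tangles of finite slope, contained in balls $B_1,B_2,B_3$. We allow integral tangles, so that two-bridge knots are included. We verify the hypothesis of Theorem 3, using meridional compressions in the manner of \cite{O}.

For $i=1,2$ take as a tunnel the core arc of the tangle in $B_i$, which joins its two strands. Then $H$ can be identified with the exterior of $K\cup B_1\cup B_2$. The meridian $\beta_i$ of the tunnel becomes the curve on $\partial B_i$ that bounds a disk separating the strands. Cutting $H$ along the band between the two parallel strands from $B_1$ to $B_2$ leaves the exterior of a rational tangle. So $H$ is a handlebody.

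Suppose that $H$ contains an essential surface $F$ whose boundary consists of copies of $\beta_1$, $\beta_2$ and meridians of $K$. Choose $F$ so that the pair $(-\chi(F),\operatorname{genus}F)$ is lexicographically least.

We first exclude an annulus, with interior disjoint from $F$, that joins a meridian of $K$ to a curve $c\subset F$ not parallel to a meridional boundary curve of $F$. Such a curve $c$ is nonzero in $H_1(M)$, so it is neither trivial in $F$ nor parallel to a $\beta_i$. Surgery along the annulus produces one or two incompressible surfaces $F_j$, each of smaller complexity. Each $F_j$ is therefore parallel to a subsurface $R_j\subset\partial H$. One recovers $F$ by tubing along the annulus $A\subset\partial H$ between the two new boundary curves. There are three cases.
\begin{itemize}
\item If $A$ lies in no $R_j$, then $F$ is parallel into $\partial H$.
\item If there is one component and $A\subset R_1$, then $R_1=A$ and $F$ is closed. A handlebody contains no closed essential surface.
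\item If there are two components and, say, $A\subset R_2$, then $F_1$ lies in the product region cut off by $F_2$. By \cite{W} we may take $R_1\subset R_2\setminus\operatorname{int}A$. Since $R_1$ is neither a disk nor an annulus, it contains an essential arc with both ends on $A$. The rectangle over this arc between $F_1$ and $F_2$ compresses $F$.
\end{itemize}
Each case is a contradiction, so there is no such annulus.

Let $W$ be the double cover of $S^3\setminus\operatorname{int}(B_1\cup B_2)$ branched along $K$. Cap the meridional boundary curves of $F$ with disks, and let $\widetilde F\subset W$ be the preimage. By the equivariant loop theorem \cite{MY}, a compression of $\widetilde F$ would give a compression of $F$ or an annulus of the kind just excluded. So $\widetilde F$ is incompressible.

The manifold $W$ is Seifert fibered over an annulus with at most one singular fiber, and the lifts of the $\beta_i$ are not fibers. Hence no component of $\widetilde F$ is a vertical annulus, and any vertical torus in $\widetilde F$ is boundary parallel. A horizontal component would cap off to a nonseparating surface in the double cover of $S^3$ branched along $K$, which is a rational homology sphere. So every component of $\widetilde F$ bounds a ball or is boundary parallel. Involutions of balls and of products are standard \cite{KT}, so $F$ is parallel into $\partial H$. This is a contradiction.

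Thus the conjecture holds for these knots and their iterated cables. Among them are all three-strand pretzel knots, and all prime knots with at most eight crossings other than $8_{16}$, $8_{17}$ and $8_{18}$.

\subsection{Connected sums of torus knots}

Let $T$ be the $(3,4)$-torus knot, and let $K_s$ be the connected sum of $s$ copies of $T$. By Theorem 4, $\cA_t(K_s)$ determines all colored Kauffman brackets. We show that, nevertheless, \emph{the odd sequences annihilated by $\cA_t(K_s)$ form a space of dimension at least $1+\lfloor s/2\rfloor$.}

For a suitable choice of mirror image, Morton's formula \cite{M} reads
\[
J_T(n)=\varphi(n)\sum_{j=-(n-1)/2}^{(n-1)/2}t^{12j(4j+1)}[8j+1],\qquad\varphi(n)=t^{-12(n^2-1)} .
\]
It has two consequences. First, $J_T(n+2)-t^{-48(n+1)}J_T(n)$ is a Laurent polynomial in $x=t^{2n}$, for all $n\in\ZZ$, and $\varphi$ solves the corresponding homogeneous equation. Second, in $\CC((t))$ the quotient $J_T(n)/\varphi(n)$ agrees up to order $12n^2-O(n)$ with a series $\theta_n$ that depends only on the parity of $n$. The series $\theta_0$ and $\theta_1$ have orders $2$ and $0$.

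Let $a\in\cA_t(K_s)$, and let $a_0$ and $a_1$ be its parts of even and odd degree in $l$. By the first consequence there are $P_0,P_1\in k(x)[X]$ such that, for every $c\in k$, the sequence $y=J_T+c\varphi$ satisfies
\begin{equation}\label{parts}
\Big(a_\epsilon\,\frac{y^s}{[\,\cdot\,]^{s-1}}\Big)(n)=P_\epsilon\big(t^{2n},y(n+\epsilon)\big)
\end{equation}
whenever $n$ is large or $n+\epsilon$ is odd. Since $J_{K_s}(n)=J_T(n)^s/[n]^{s-1}$, we have
\[
P_0(t^{2n},J_T(n))+P_1(t^{2n},J_T(n+1))=0
\]
for large $n$.

Suppose that the larger of the degrees of $P_0$ and $P_1$ in $X$ is $i>0$. Dividing by $\varphi(n)^i$, we find $A_0,A_1\in k(x)$, not both zero, such that $A_0(t^{2n})\theta_n^i+A_1(t^{2n})\theta_{n+1}^i$ has order at least $12n^2-O(n)$. But a nonzero rational function over $\CC((t))$ has order $O(n)$ at $x=t^{2n}$. Hence
\[
A_0\theta_0^i+A_1\theta_1^i=A_0\theta_1^i+A_1\theta_0^i=0,
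\]
which is impossible because $\theta_0^{2i}\neq\theta_1^{2i}$. So $P_0$ and $P_1$ do not involve $X$.

Let $g_c$ be the sequence equal to $y(n)^s/[n]^{s-1}$ for odd $n$ and to $0$ for even $n$. By (\ref{parts}), $ag_c$ does not depend on $c$. Taking the coefficient of $c^i$ for $1\leq i\leq s$, we see that $a$ annihilates the sequence equal to
\[
\varphi(n)^iJ_T(n)^{s-i}/[n]^{s-1}
\]
for odd $n$ and to $0$ for even $n$. For even $i$ these sequences are odd. They are linearly independent, because $J_T/\varphi$ takes infinitely many values on the odd integers. Their span does not contain $J_{K_s}$, because $J_{K_s}(2)\neq0$. This proves the assertion. In particular, the hypothesis of Theorem 2 cannot be dropped.

\end{document}
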